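\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ECore}{\textup{E-Core}}
\newcommand{\CPP}{\texttt{Common-Points-Picking}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Width}{Width}

\title{A Short Proof that the Expected Core of a\\
Strictly Convex Game Can Be Learned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected core of a stochastic cooperative game consists of the reward
allocations that no coalition can improve on in expectation. Tran et al.\ (2024)
showed that, in a $\varsigma$-strictly convex game with $n$ players, their
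\CPP{} algorithm finds such an allocation from
$\tilde O(n^{15}\varsigma^{-4})$ noisy queries. Their proof uses a separation
theorem for several convex sets and perturbation bounds for determinants.
We give a short, elementary proof for the same algorithm. It rests on a formula
for the smallest altitude of a simplex, from which both correctness and
termination follow by the triangle inequality. The bound improves to
$\tilde O(n^{8}\varsigma^{-2})$. We also prove the width assumption that
Tran et al.\ make for cyclic orders, which gives
$\tilde O(n^{3}\varsigma^{-2})$ queries in every strictly convex game.
\end{abstract}

\section{Introduction}

A team that earns a joint reward has to divide it among its members. The
division is stable if no group of members could earn more by leaving, and the
stable divisions form the \emph{core}. When the game is convex and its rewards
are known, a stable division is easy to find: line the players up and pay each
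one what she adds to her predecessors~\cite{Shapley}.

This recipe is fragile under noise. It produces a vertex of the core, and an
arbitrarily small estimation error can push a vertex outside. Tran, Ta, Shi,
Mandal, Du and Tran-Thanh~\cite{Tran} studied the problem under bandit
feedback, where a query reveals one random reward of one coalition. Their
algorithm estimates $n$ vertices, waits until a geometric test succeeds, and
outputs the average of the estimates. Their main theorem states that, in a
$\varsigma$-strictly convex game, it returns a point of the expected core with
probability at least $1-\delta$ within
\begin{equation}\label{eq:old}
O\!\left(\frac{n^{15}\log(n\delta^{-1}\varsigma^{-1})}{\varsigma^{4}}\right)
\end{equation}
queries, without being told $\varsigma$.

We make three contributions.
\textbf{(1)} We reprove this theorem with one short geometric lemma
(Lemma~\ref{lem:height}) in place of both the separation argument and the
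determinant argument. The only result we quote without proof is Hoeffding's
inequality.
\textbf{(2)} The same proof lowers the factor $n^{15}\varsigma^{-4}$
in~\eqref{eq:old} to $n^{8}\varsigma^{-2}$ (Theorem~\ref{thm:main}).
\textbf{(3)} A second bound in~\cite{Tran}, for cyclic orders, depends on a
width constant $c_W$ that is examined there by simulation. We improve this
bound too, and prove that $c_W=2$ is always admissible
(Proposition~\ref{prop:cyclic} and Theorem~\ref{thm:cyclic}). The first two
contributions do not rely on the third.

\section{Related Work}

\paragraph{Learning the Core.}
Pantazis et al.~\cite{Pantazis} approximate the expected core when samples of
every coalition are available. Yan and Procaccia~\cite{Yan} and Harris et
al.~\cite{Harris} sample coalitions to meet the least-core constraints of most
coalitions. Here every constraint must hold exactly. The closest work
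is~\cite{Tran}, and we know of no other proof of its theorem. The algorithm,
the idea of a common point and both families of orders are taken from that
paper. Our Proposition~\ref{prop:adjacent} is a shortened form of its
partial-sum computation for adjacent vertices.

\paragraph{Stability of Simplices.}
Altitudes are a standard measure of how far a simplex is from being
degenerate. Boissonnat, Dyer and Ghosh relate them to singular
values~\cite[Lemma~2.4]{BDG1} and control them under perturbation of the
vertices~\cite[Lemma~2.2]{BDG2}. They also note in~\cite{BDG1} the link with
the largest ball about the barycentre inside the simplex, which Munkres used to
define thickness. Lemma~\ref{lem:height} is an elementary statement of this
kind. Our contribution is to observe that it suffices for the analysis of the
algorithm.

\paragraph{Eulerian Laplacians.}
The Laplacian of an Eulerian directed graph has the quadratic form of an
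undirected Laplacian, a fact widely used in graph algorithms (see,
e.g.,~\cite{Cohen}). We apply it to the differences between consecutive cyclic
marginal vectors.

\section{Problem Description}

\subsection{Preliminaries}

\paragraph{Notations.}
Let $[k]=\{1,\dots,k\}$, let $n\ge2$, and let $e_1,\dots,e_n$ be the standard
basis of $\R^n$. The norm $\|\cdot\|$ is Euclidean and logarithms are natural.
We write $x(S)=\sum_{i\in S}x_i$ and
\[
Z=\{\lambda\in\R^n:\lambda_1+\dots+\lambda_n=0\}.
\]
A list of points $x^1,\dots,x^n\in\R^n$ is identified with the matrix $X$ that
has these columns. Its convex hull is $\Conv(X)$ and its average is $\bar x$.

\paragraph{Stochastic Cooperative Games.}
The set of players is $N=[n]$. Each coalition $S\subseteq N$ has a reward
distribution on $[0,1]$ with mean $\mu(S)$, and $\mu(\varnothing)=0$. Put
$H_N=\{x\in\R^n:x(N)=\mu(N)\}$.

\begin{definition}[\textbf{Convexity}]
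The game is \emph{$\varsigma$-strictly convex}, where $\varsigma>0$, if
\begin{equation}\label{eq:convex}
\mu(S\cup\{i\})-\mu(S)\ \ge\ \mu(C\cup\{i\})-\mu(C)+\varsigma
\qquad\text{whenever } C\subsetneq S\subseteq N\setminus\{i\}.
\end{equation}
It is \emph{convex} if~\eqref{eq:convex} holds with $\varsigma=0$.
\end{definition}

Taking $C=\varnothing$ shows that $\varsigma\le1$.

\begin{definition}[\textbf{Expected core}]
$\ECore=\{x\in H_N: x(S)\ge\mu(S)\text{ for all }S\subseteq N\}$.
\end{definition}

Given an order $\omega$ of the players, let $P^\omega_i$ consist of $i$ and
her predecessors. The \emph{marginal vector} $\phi^\omega$ has coordinates
$\phi^\omega_i=\mu(P^\omega_i)-\mu(P^\omega_i\setminus\{i\})$. In a convex
game, every convex combination of marginal vectors lies in
$\ECore$~\cite{Shapley}. Appendix~\ref{app:core} recalls the proof.

\subsection{Problem Setting}

The learner knows $n$ and $\mu(N)$, and is given $\delta\in(0,1)$. A query of
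$S$ returns a fresh, independent sample of the reward of $S$. The learner must
decide when to stop, and must then output a point that lies in $\ECore$ with
probability at least $1-\delta$. The constant $\varsigma$ is unknown.

\section{Learning the Expected Core}

\subsection{Geometric Intuition}

Suppose that each of the $n$ vertices of a simplex is known to within distance
$\rho$. The average of the estimates is then within $\rho$ of the true
barycentre. The distance from the barycentre to a facet is $1/n$ times the
corresponding altitude, so the average lies in the simplex once every altitude
is at least $n\rho$. The learner can check this from the estimates, because the
smallest altitudes of the true and the estimated simplex differ by at most
$n\rho$.

\subsection{\CPP{} Algorithm}

We recall the algorithm of~\cite{Tran}. Its input is a list
$\mathcal P=(\omega_1,\dots,\omega_n)$ of orders. Write
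$\phi^p=\phi^{\omega_p}$ and $\Phi=[\phi^1,\dots,\phi^n]$, and set
\[
b_t=\sqrt{\frac{2\log(nt/\delta)}{t}},\qquad \rho_t=\sqrt n\,b_t .
\]
Epoch $t=1,2,\dots$ consists of three steps.

\begin{enumerate}
\item \textbf{Sampling.} For all $p,i\in[n]$, query $P^{\omega_p}_i$ once.
Let $x^p$ be the marginal vector of $\omega_p$ computed from the sample means
over the first $t$ epochs, with the known values used for $\varnothing$ and
$N$. Put $X_t=[x^1,\dots,x^n]$.

\item \textbf{Stopping condition.} For each $p$, find a unit vector $v^p\in Z$
and a number $c^p$ with
\begin{equation}\label{eq:plane}
\langle v^p,x^q\rangle=c^p+2\rho_t\quad(q\ne p),\qquad
\langle v^p,x^p\rangle<c^p+2\rho_t ,
\end{equation}
and let $h_p=\inf\{c^p-\langle v^p,x\rangle:\|x-x^p\|_\infty<b_t\}$. The
condition holds if, for every $p$, the system~\eqref{eq:plane} is solvable and
$h_p\ge2n\rho_t$.

\item \textbf{Output.} If the condition holds, stop and return $\bar x$.
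\end{enumerate}

This description makes explicit two points that the pseudocode of~\cite{Tran}
leaves implicit. The known value $\mu(N)$ is used so that the estimates lie in
$H_N$, where the analysis of~\cite{Tran} also places them. An unsolvable
system~\eqref{eq:plane} means that sampling continues. The confidence radius
and the threshold are unchanged.

\section{Main Results}

We first bound the number of queries for an arbitrary list $\mathcal P$ in
terms of one geometric quantity. We then estimate this quantity for the two
lists used in~\cite{Tran}. Complete proofs are in the appendix.

\subsection{On the Stopping Condition}

\begin{definition}[\textbf{Height}]
The \emph{altitude} $a_p(X)$ is the distance from $x^p$ to the affine hull of
the other columns of $X$. The \emph{height} of $X$ is $a(X)=\min_p a_p(X)$.
\end{definition}

The height is positive exactly when the columns are affinely independent.

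\begin{lemma}\label{lem:height}
Let $X$ and $Y$ be lists of $n$ points of $H_N$ with $\|x^p-y^p\|\le\rho$ for
all $p$, where $\rho>0$. Then:
\begin{enumerate}
\item[\textup{(a)}]
$a(X)=\min\{\|X\lambda\|:\lambda\in Z,\ \|\lambda\|_\infty=1\}$;
\item[\textup{(b)}] $|a(X)-a(Y)|\le n\rho$;
\item[\textup{(c)}] if $a(X)\ge2n\rho$, then $\bar x\in\Conv(Y)$.
\end{enumerate}
\end{lemma}

In the language of~\cite{Tran}, part~(c) says that $\bar x$ is a \emph{common
point}: it lies in every simplex compatible with the estimates. The stopping
condition is essentially a test of the hypothesis of~(c).

\begin{lemma}\label{lem:stop}
The stopping condition holds in epoch $t$ if $a(X_t)\ge(2n+3)\rho_t$, and only
if $a(X_t)\ge2n\rho_t$.
\end{lemma}

Part~(c) of Lemma~\ref{lem:height} therefore gives correctness, and part~(b)
gives termination as soon as $(3n+3)\rho_t\le a(\Phi)$. Solving for $t$ yields
the following bound.

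\begin{theorem}\label{thm:general}
Let the game be convex, let $0<\alpha\le a(\Phi)$, and put
$B=36\,n(n+1)^2/\alpha^2$. With probability at least $1-\delta$, \CPP{} returns
a point of $\ECore$ after at most
\[
n^2\,\big\lceil B\log(nB/\delta)\big\rceil
\]
queries.
\end{theorem}

\subsection{Sample Complexity Analysis}

Strict convexity is needed only to bound $a(\Phi)$ from below. An
\emph{adjacent list} consists of an arbitrary order together with the $n-1$
orders obtained from it by swapping two players in consecutive positions. This
is the input for which~\eqref{eq:old} is stated in~\cite[Section~5.2]{Tran}.

\begin{proposition}\label{prop:adjacent}
In a $\varsigma$-strictly convex game, every adjacent list satisfies
$a(\Phi)\ge\varsigma n^{-3/2}$.
\end{proposition}

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let the game be $\varsigma$-strictly convex and let $\mathcal P$ be an adjacent
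list. For every $\delta\in(0,1)$, with probability at least $1-\delta$, \CPP{}
returns a point of $\ECore$ within
\[
O\!\left(\frac{n^{8}\log(n\delta^{-1}\varsigma^{-1})}{\varsigma^{2}}\right)
\]
queries. In particular, the bound~\eqref{eq:old} holds.
\end{theorem}

\begin{remark}[\textbf{Comparison with the original proof}]
Correctness is established in~\cite{Tran} through a separation theorem for $n$
convex sets, derived from Carath\'eodory's theorem, followed by a lemma on
intersections of half-spaces and a criterion for common points.
Lemma~\ref{lem:height}(c) replaces this chain. For termination, altitudes are
expressed in~\cite{Tran} through ratios of Gram determinants, which are
controlled by a determinant perturbation theorem and eigenvalue interlacing.
Lemma~\ref{lem:height}(b) replaces that argument. The determinant argument
requires an estimation error quadratic in the width of the simplex, whereas~(b)
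tolerates an error linear in the height. This is why $\varsigma^{-4}$ becomes
$\varsigma^{-2}$.
\end{remark}

A \emph{cyclic list} consists of the $n$ rotations of one order. Following
\cite{Tran}, let $\Width(X)$ be the minimum over $i$ of the smallest singular
value of the $n\times(n-1)$ matrix $[x^j-x^i]_{j\ne i}$. For cyclic lists, Tran
et al.\ assume that $\Width(\Phi)\ge n\varsigma/c_W$ and obtain the bound
\begin{equation}\label{eq:old2}
O\big(n^5c_W^4\,\varsigma^{-4}\log(nc_W\delta^{-1}\varsigma^{-1})\big).
\end{equation}
They verify the assumption, with $c_W=2$, for the standard permutahedron. The
same constant works in general.

\begin{proposition}\label{prop:cyclic}
In a $\varsigma$-strictly convex game, every cyclic list satisfies
$a(\Phi)\ge\Width(\Phi)\ge n\varsigma/2$.
\end{proposition}

The reason is that moving the first player to the back lowers the payment of
every other player by at least $\varsigma$, and these changes cancel over a
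full rotation. They thus form an Eulerian Laplacian of the complete graph with
all weights at least $\varsigma$.\footnote{The simulations in~\cite{Tran}
report larger values of $c_W$, for the nominal value $\varsigma=0.1/n$. The
$k$th player in any order has marginal contribution at least $(k-1)\varsigma$,
so $\varsigma\binom n2\le\mu(N)\le1$. For large $n$ the nominal value therefore
exceeds the true strict convexity constant.}

\begin{theorem}\label{thm:cyclic}
Let the game be $\varsigma$-strictly convex, let $\mathcal P$ be a cyclic list,
and let $c_W>0$ satisfy $\Width(\Phi)\ge n\varsigma/c_W$. For every
$\delta\in(0,1)$, with probability at least $1-\delta$, \CPP{} returns a point
of $\ECore$ within
\[
O\!\left(\frac{n^{3}c_W^2\log(nc_W\delta^{-1}\varsigma^{-1})}
{\varsigma^{2}}\right)
\]
queries. This implies~\eqref{eq:old2}, and one may always take $c_W=2$.
\end{theorem}

\section{Conclusion and Future Work}

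The height of the simplex of marginal vectors governs both the correctness and
the stopping time of \CPP. Working with it directly shortens the analysis and
improves both sample complexity bounds of~\cite{Tran}. We do not claim that the
resulting powers of $n$ are optimal, and we leave aside the question of lower
bounds raised in that paper.

\appendix

\section{Convex Games}

\subsection{Marginal vectors lie in the core}\label{app:core}

Fix an order and write $P_i=P^\omega_i$. For $S\subseteq N$, convexity and
telescoping give
\[
\phi^\omega(S)\ \ge\ \sum_{i\in S}
\big[\mu(P_i\cap S)-\mu\big((P_i\cap S)\setminus\{i\}\big)\big]\ =\ \mu(S),
\]
with equality for $S=N$. Since $\ECore$ is a convex set,
$\Conv(\Phi)\subseteq\ECore$.

\subsection{Adjacent vertices}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:adjacent}}]
Relabel so that $\omega_n=(1,\dots,n)$ and, for $p<n$, the order $\omega_p$
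swaps $p$ and $p+1$. The swap changes only the payments of these two players
and preserves their sum. Player $p$ gains a predecessor, so~\eqref{eq:convex}
gives $\phi^p-\phi^n=k_p(e_p-e_{p+1})$ with $k_p\ge\varsigma$. For
$\lambda\in Z$, put
\[
z=\Phi\lambda=\sum_{p<n}\lambda_pk_p(e_p-e_{p+1}).
\]
For $p<n$ we have $z_1+\dots+z_p=\lambda_pk_p$, so
$|\lambda_p|\le\sqrt n\,\|z\|/\varsigma$ by Cauchy--Schwarz. As
$\lambda_n=-\sum_{p<n}\lambda_p$, it follows that
$\|\lambda\|_\infty\le n^{3/2}\|z\|/\varsigma$. Now apply
Lemma~\ref{lem:height}(a).
\end{proof}

\section{On the Stopping Condition}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:height}}]
(a) By definition, $a_p(X)=\min\{\|X\lambda\|:\lambda\in Z,\ \lambda_p=1\}$.
Any such $\lambda$ has $\|\lambda\|_\infty\ge1$, so rescaling it to
$\|\lambda\|_\infty=1$ does not increase $\|X\lambda\|$. Conversely, if
$\|\lambda\|_\infty=1$, then $\lambda$ or $-\lambda$ has a coordinate equal
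to $1$.

(b) If $\|\lambda\|_\infty=1$, then
$\|X\lambda-Y\lambda\|\le\sum_p\|x^p-y^p\|\le n\rho$. Apply~(a) to $X$ and
to $Y$.

(c) By~(b), $a(Y)\ge n\rho>0$. The $n$ points $y^p$ are thus affinely
independent, and their affine hull is $H_N$. Hence $\bar x-\bar y=Y\lambda$ for
some $\lambda\in Z$, and~(a) gives
\[
n\rho\,\|\lambda\|_\infty\le\|Y\lambda\|=\|\bar x-\bar y\|\le\rho .
\]
So $\bar x=\sum_p(\frac1n+\lambda_p)\,y^p$ is a convex combination.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:stop}}]
If $a(X_t)=0$, some $x^p$ is an affine combination of the other columns. Then
\eqref{eq:plane} is unsolvable and the condition fails. Otherwise
\eqref{eq:plane} has a unique solution: $v^p$ is the outward unit normal,
within $H_N$, of the facet opposite $x^p$, and
$c^p+2\rho_t-\langle v^p,x^p\rangle=a_p(X_t)$. Hence
$h_p=a_p(X_t)-2\rho_t-b_t\|v^p\|_1$, and the test $h_p\ge2n\rho_t$ reads
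\[
a_p(X_t)\ \ge\ (2n+2)\rho_t+b_t\|v^p\|_1 .
\]
Both claims follow from $0\le b_t\|v^p\|_1\le\sqrt n\,b_t=\rho_t$.
\end{proof}

\section{Sample Complexity Analysis}

We use Hoeffding's inequality~\cite{Hoeffding}: a sum of independent random
variables, with values in intervals of lengths $\ell_j$, differs from its mean
by more than $b$ with probability at most $2\exp(-2b^2/\sum_j\ell_j^2)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
The columns of $\Phi$ and $X_t$ lie in $H_N\cap[-1,1]^n$, so both heights are
at most $2\sqrt n$. In particular $B\ge81$. Also, since $b_1,b_2>1$,
Lemma~\ref{lem:stop} shows that the algorithm cannot stop before epoch $3$.

\textbf{Concentration.} Define $X_t$ for all $t$ by letting the sampling
continue forever. An entry of $X_t$ is a sum of at most $2t$ independent terms,
each in an interval of length $1/t$, and its mean is the corresponding entry of
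$\Phi$. Its error exceeds $b_t$ with probability at most
$2e^{-tb_t^2}=2\delta^2/(nt)^2$. The sum of these probabilities over the $n^2$
entries and all $t\ge3$ is $2\delta^2\sum_{t\ge3}t^{-2}\le\delta$. So, with
probability at least $1-\delta$, for all $t\ge3$ each column of $X_t$ is within
distance $\rho_t$ of the corresponding column of $\Phi$. We work on this event.

\textbf{Correctness.} If the algorithm stops in epoch $t$, then
$a(X_t)\ge2n\rho_t$ by Lemma~\ref{lem:stop}. By Lemma~\ref{lem:height}(c), the
output lies in $\Conv(\Phi)\subseteq\ECore$.

\textbf{Termination.} Let $K=\lceil B\log(nB/\delta)\rceil\ge3$. Since
$\log(nK/\delta)=\log(nB/\delta)+\log(K/B)\le2K/B$, we have
$\rho_K\le\sqrt{4n/B}=\alpha/(3n+3)$. Lemma~\ref{lem:height}(b) gives
\[
a(X_K)\ \ge\ \alpha-n\rho_K\ \ge\ (2n+3)\rho_K .
\]
By Lemma~\ref{lem:stop}, the algorithm stops in epoch $K$ at the latest. Each
epoch makes $n^2$ queries.
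\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:adjacent}, Theorem~\ref{thm:general} applies with
$\alpha=\varsigma n^{-3/2}$. Then
$B=36n^4(n+1)^2/\varsigma^2\le81n^6/\varsigma^2$, which gives the stated bound.
It implies~\eqref{eq:old} because $\varsigma\le1$.
\end{proof}

\section{Cyclic Orders}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cyclic}}]
For $\lambda\in Z$ we have $\Phi\lambda=\sum_{j\ne i}\lambda_j(\phi^j-\phi^i)$.
Writing $\lambda_{-i}$ for $\lambda$ with coordinate $i$ deleted, we obtain
\[
\Width(\Phi)=\min_{i}\ \min_{\lambda\in Z\setminus\{0\}}
\frac{\|\Phi\lambda\|}{\|\lambda_{-i}\|}.
\]
A minimiser $\lambda$ in Lemma~\ref{lem:height}(a) has $\|\lambda_{-i}\|\ge1$
for some $i$, so $\Width(\Phi)\le a(\Phi)$. It remains to show that
$\|\Phi\lambda\|\ge\frac{n\varsigma}{2}\|\lambda\|$ for all $\lambda\in Z$.

Relabel so that $\omega_p=(p,p+1,\dots,n,1,\dots,p-1)$, with indices modulo
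$n$. Let $D$ be the matrix whose $p$th column is $\phi^{p+1}-\phi^p$. Each
column of $D$ sums to zero because marginal vectors lie in $H_N$, and each row
sums to zero by telescoping. In passing from $\omega_p$ to $\omega_{p+1}$,
every player $i\ne p$ loses the predecessor $p$, so $-D_{ip}\ge\varsigma$
by~\eqref{eq:convex}. Hence, for $u\in Z$,
\[
u^\top Du=\frac12\sum_{i\ne p}(-D_{ip})(u_i-u_p)^2
\ \ge\ \frac\varsigma2\sum_{i,p}(u_i-u_p)^2=n\varsigma\|u\|^2 ,
\]
where the sums are over ordered pairs and the first equality uses the zero row
and column sums. By Cauchy--Schwarz, $\|Du\|\ge n\varsigma\|u\|$.

Given $\lambda\in Z$, set $u_p=c-(\lambda_1+\dots+\lambda_p)$, with $c$ chosen
so that $u\in Z$. Then $\lambda_p=u_{p-1}-u_p$ for all $p$ modulo $n$.
Therefore $\Phi\lambda=Du$ and $\|\lambda\|\le2\|u\|$, which gives
$\|\Phi\lambda\|\ge n\varsigma\|u\|\ge\frac{n\varsigma}2\|\lambda\|$.
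\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cyclic}}]
By Proposition~\ref{prop:cyclic}, Theorem~\ref{thm:general} applies with
$\alpha=n\varsigma/c_W$, and $c_W=2$ is always admissible. Put
$y=nc_W/\varsigma=n^2/\alpha$. Then $nB\le81y^2$, and $y\ge\sqrt2$ because
$\alpha\le2\sqrt n$. The number of queries is therefore
$O(ny^2\log(y/\delta))$, as claimed. The bound~\eqref{eq:old2} is
$O(ny^4\log(y/\delta))$, so it follows as well.
\end{proof}

\end{document}
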